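\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\cP}{\mathcal{P}}

\title{Online Stochastic Matching with Timeouts: Beyond $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a platform that sells a limited stock of items to customers who arrive independently from a known distribution. Each customer is shown items one at a time until she buys one or her patience runs out. For this problem, known as online stochastic matching with timeouts, Fata, Ma, and Simchi-Levi obtained an approximation ratio of $0.51$ under a condition on the purchase probabilities or patience levels. Later work raised the ratio to $1-1/e\simeq0.632$. We give a polynomial-time algorithm with ratio $0.65$. The guarantee holds for all revenues, purchase probabilities, patience levels, arrival rates and horizon lengths, and it is measured against the best policy that knows the arrivals in advance. The algorithm rounds a strengthened configuration LP, and then spends each customer's unused patience on a second list of offers, chosen using opportunity costs for the items.
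\end{abstract}

\section{Introduction}

An online platform can often make several offers to the same visitor. If she declines a product, it can show her another, and it can go on until she buys or loses interest. When stock is limited, two decisions interact: how to spend the attention of the current customer, and which items to keep for customers who have not yet arrived.

\emph{Online stochastic matching with timeouts} models this situation. It was introduced by \citet{bansal}, following the offline problem of \citet{chen}. Customer types are drawn independently from a known, stationary distribution. A type specifies a purchase probability and a revenue for each item, as well as a patience level that limits the number of offers. The problem is also the case of singleton assortments in the multi-stage assortment model of \citet{fata}.

The natural dynamic program has exponentially many states, so one looks for efficient policies that earn a guaranteed fraction of the optimum. The main theorem of \citet{fata} gives the fraction $1-\ln(2-1/e)\simeq0.51$, provided that the customers' purchase probabilities sum to at most one or their patience is unlimited. They also show that no policy earns a larger fraction of the standard LP relaxation. \citet{bgms} and \citet{borodin} replaced that relaxation by a configuration LP and obtained $1-1/e$ on all instances. To our knowledge this has remained the best guarantee, even when every patience level equals one. It cannot be improved by a better rounding of the configuration LP.

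\subsection{Contributions}

We prove an approximation ratio of $0.65$, with no restriction on the instance and no error term that depends on the horizon. Table~\ref{tab} compares this with earlier guarantees.

\begin{table}[ht]
\centering\small
\caption{Guarantees for online stochastic matching with timeouts. The third column gives the relaxation used to bound the optimum.}\label{tab}
\medskip
\begin{tabular}{|l|c|l|}
\hline
\textbf{Reference}&\textbf{Ratio}&\textbf{Relaxation}\\\hline
\citet{bansal}&$0.12$&standard LP\\\hline
\citet{attenuate}&$0.46$&standard LP\\\hline
\citet{fata}, restricted instances&$0.51$&standard LP\\\hline
\citet{bgms}; \citet{borodin}&$1-1/e\simeq0.632$&configuration LP\\\hline
Theorem~\ref{thm:main}&$0.65$&LP \eqref{lp}\\\hline
\end{tabular}
\end{table}

The algorithms that achieve $1-1/e$ draw a list of items from the LP solution, without regard to what has been sold. If items on the list are gone, the customer may leave with patience to spare. We use that patience for a \emph{second pass} over other items. This raises three difficulties.

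First, a second pass cannot help an item that the first pass already offers to the customer with probability near one. We add valid constraints to the LP which limit the share of each item's sales that is of this kind. We protect that share by holding back the other offers at the start of the horizon.

Second, an extra offer needs two things at once: the customer must not have bought, and she must have patience left. We show that both hold often enough, whatever the patience level, by reducing the question to a bound on binomial tails (Lemmas~\ref{lem:spare} and~\ref{lem:binomial}).

Third, second-pass sales are correlated with earlier sales, and they take items away from later customers. We let the first passes generate a process of \emph{marks} on the items, whose law does not depend on the second passes. Each second-pass sale is charged an opportunity cost, chosen so that all terms involving the unknown law of the inventory cancel (Theorem~\ref{thm:frame}). As a result, the algorithm needs no Monte Carlo estimates.

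\subsection{Comparison of Model to Related Literature}

Our model is the single-item-per-stage model of \citet{fata}; we do not treat their larger assortments. Our benchmark is the offline policy of \citet{borodin}, which is at least as strong as the optimal dynamic program. With unit patience, \citet{bssx} obtained $1-1/e$, and did better for unweighted instances with a uniform constant purchase probability. Recent work on patience constraints concerns other arrival models: see \citet{dgm} for the offline problem and \citet{nu} for adversarial arrivals.

When all purchase probabilities are $0$ or $1$, the problem is edge-weighted online stochastic matching. There $1-1/e$ was first exceeded by \citet{yan24}, with ratio $0.645$. This was improved to $0.650$ by \citet{feng} and to $0.662$ by \citet{yan26}, all using the LP of \citet{jl}. We do not improve the last bound in that special case. These algorithms send a customer to a second neighbor when the first is taken. They do not face uncertain purchases, or a patience budget shared among many items.

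Several of our ingredients come from this literature. The configuration LP, and the use of a coin toss in place of an offer that cannot be made, are from \citet{bgms} and \citet{borodin}. Our added constraints adapt those of \citet{torrico} and the natural LP of \citet{hs}, and Lemma~\ref{lem:moment} is a finite-horizon instance of the converse Jensen inequality of \citet{hs}. Splitting the LP solution into two classes, and suppressing one class early in order to favor it later, is the idea of \citet{yan24}. Discarding items to equalize their availability is the vertex-attenuation of \citet{attenuate}. Opportunity costs computed by a recursion for each item appear in \citet{alaei}. What is new here is the second pass, its analysis under a patience constraint, and its combination with the marks.

\section{Problem Description}

There are $n$ items, with one unit of each, and $m$ customer types. In each time-step $t=1,\dots,T$, independently, a customer of type $j$ arrives with probability $q_j$, where $\sum_jq_j\le1$. The platform sees her type and may offer her up to $\ell_j\ge1$ distinct unsold items, one after another. She accepts an offer of item $i$ with probability $p_{ij}$, independently of everything else. If she accepts, the item is sold, the platform earns $r_{ij}\ge0$, and she leaves. All parameters are known.

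An online algorithm must finish with each customer before it sees the next, and we denote its revenue by $\ALG$. An \emph{offline policy} sees all $T$ types at the start and may interleave its offers to different customers. It obeys the same patience and inventory rules, and it learns the outcome of an offer only by making it. Let $\OPT$ be the largest expected revenue of an offline policy. An algorithm has \emph{approximation ratio} $\alpha$ if $\E[\ALG]\ge\alpha\,\OPT$ on every instance.

A \emph{list} for type $j$ is a sequence $\sigma=(i_1,\dots,i_k)$ of distinct items with $0\le k\le\ell_j$. If it is offered in order, item $i_a$ is reached with probability
\[
y^\sigma_{i_a}=\prod_{b<a}(1-p_{i_bj}).
\]
We put $y^\sigma_i=0$ for items not on the list. Let $\cP_j\subseteq[0,1]^n$ be the convex hull of the vectors $y^\sigma$ over all lists for type $j$. Throughout, $h=1/T$ and $z^+=\max\{z,0\}$.

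\section{Improved Result for Online Stochastic Matching with Timeouts}\label{sec:main}

In the following linear program, $y_{ij}$ stands for the probability that a given customer of type $j$ is offered item $i$. We denote its optimal value by $\LP$.
\begin{subequations}\label{lp}
\begin{align}
\max\ \sum_{j=1}^mTq_j\sum_{i=1}^nr_{ij}p_{ij}y_{ij}\notag\\
\sum_{j\in J}Tq_jp_{ij}y_{ij}&\le1-\Big(1-\sum_{j\in J}q_jp_{ij}\Big)^T&&\forall i\in[n],\ J\subseteq[m]\label{lp:item}\\
(y_{ij})_{i\in[n]}&\in\cP_j&&\forall j\in[m]\label{lp:list}
\end{align}
\end{subequations}
The configuration LP has only the constraint $\sum_jTq_jp_{ij}y_{ij}\le1$ in place of \eqref{lp:item}. Section~\ref{sec:solve} shows how to solve \eqref{lp} efficiently.

\begin{theorem}\label{thm:main}
There is an online algorithm, running in time polynomial in the input size and $T$, that satisfies
\[
\E[\ALG]\ge0.65\cdot\LP\ge0.65\cdot\OPT
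\]
on every instance of online stochastic matching with timeouts.
\end{theorem}

We first describe the algorithm. We then analyze the second pass for one customer, and finally combine the customers over the horizon. We begin with two facts about the LP, both proved in Appendix~\ref{apx}. Fix an optimal solution $y$, and let
\[
x_{ij}=Tq_jp_{ij}y_{ij},\qquad \mu=\frac{T}{2T-1},\qquad\nu=1-\mu\le\frac12 .
\]

\begin{lemma}\label{lem:ub}
$\OPT\le\LP$.
\end{lemma}

\begin{lemma}\label{lem:moment}
For every item $i$ we have $\sum_jx_{ij}\le1$ and $\sum_jx_{ij}y_{ij}\le\mu$.
\end{lemma}

\subsection{The Algorithm}

\paragraph{Two classes.}
For each item $i$, let $\kappa_i$ be the largest number in $[0,1]$ with $\kappa_i\sum_jx_{ij}(1-y_{ij})\le\nu$. Define $\theta_{ij}$ by $1-\theta_{ij}=\kappa_i(1-y_{ij})$. Then
\begin{equation}\label{eq:split}
\sum_jx_{ij}\theta_{ij}\le\mu,\qquad\sum_jx_{ij}(1-\theta_{ij})\le\nu .
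\end{equation}
The second inequality holds by definition. The first is Lemma~\ref{lem:moment} if $\kappa_i=1$. If $\kappa_i<1$, then the second inequality is tight, and the first follows from $\sum_jx_{ij}\le1$. The fraction $1-\theta_{ij}$ of $x_{ij}$ is the part that is held back early and compensated by second passes.

\paragraph{The schedule.}
Let $\Delta=0$ if $T\le10$, and $\Delta=0.09-0.46h$ if $T\ge11$. Starting from $\rho_1=1$, let $\beta_t$ be the smallest number in $[0,1]$ for which $h\sum_{s\le t}(1-\beta_s)\rho_s\le\Delta$, and put
\[
\lambda_t=h(\mu+\nu\beta_t),\qquad\rho_{t+1}=(1-\lambda_t)\rho_t .
\]
Since $\lambda_t\le h$, we have $\rho_t\ge(1-h)^{T-1}\ge1/e>\Delta$ for $t\le T$. Hence
\begin{equation}\label{eq:budget}
h\sum_{t=1}^T(1-\beta_t)\rho_t=\Delta .
\end{equation}
The sequence $\beta_t$ consists of zeros, then at most one fractional value, then ones. In particular, $\lambda_t$ is nondecreasing. Define
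\[
b_{ijt}=\theta_{ij}+(1-\theta_{ij})\beta_t,\qquad g_{it}=h\sum_jx_{ij}b_{ijt},\qquad c_{it}=h\sum_jr_{ij}x_{ij}b_{ijt}.
\]
By \eqref{eq:split}, $g_{it}\le\lambda_t$.

\paragraph{Opportunity costs.}
Let $\pi_{iT}=0$, and for $t=T,\dots,1$ let
\begin{equation}\label{eq:price}
\gamma_{it}=h\sum_jx_{ij}(1-\theta_{ij})(r_{ij}-\pi_{it})^+,\qquad
\pi_{i,t-1}=(1-\lambda_t)\pi_{it}+c_{it}+\gamma_{it}.
\end{equation}
All these numbers are nonnegative. The \emph{adjusted revenue} from selling item $i$ to a customer of type $j$ in step $t$ is $r_{ij}-\pi_{it}$.

\medskip
Algorithm~\ref{alg} gives the procedure. No item is marked at the start. A marked item stays marked and is never offered again.

\begin{algorithm}[ht]
\caption{Two-Pass Algorithm}\label{alg}
\begin{algorithmic}[1]
\State Solve \eqref{lp}. For each $j$, find a distribution $\mathcal D_j$ over lists with $\E_{\sigma\sim\mathcal D_j}[y^\sigma_i]=y_{ij}$ for all $i$.
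\For{$t=1,\dots,T$}
\If{a customer arrives, say of type $j$,}
\State \textbf{First pass.} Draw $\sigma\sim\mathcal D_j$ and visit its items in order, stopping at the first success.
\State On visiting $i$, call it \emph{active} with probability $b_{ijt}$. If it is active, unmarked and unsold, offer it, and count a purchase as a success. Otherwise toss a coin with success probability $p_{ij}$.
\State If a success occurs at an active item, say that this item is \emph{hit}.
\State \textbf{Second pass.} If she has not bought, consider the unmarked, unsold items that were not visited. Offer the list of these items that has the largest expected adjusted revenue among those that fit within her remaining patience.
\EndIf
\State Mark the hit item, if there is one.
\State Independently, mark each item $i$ with probability $(\lambda_t-g_{it})/(1-g_{it})$, where $0/0=0$.\label{line:extra}
\EndFor
\end{algorithmic}
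\end{algorithm}

\begin{definition}
Let $D_t$ be the set of items that are marked at the start of step $t$. Let $B_t$ be the set of items that are sold but unmarked at that moment, and let $\eta_{it}=\Pr[i\in B_t]$. Let $f_{it}$ be the probability that item $i$ is sold in the second pass of step $t$, and let $V_t$ be the expected adjusted revenue of that pass.
\end{definition}

A visit to item $i$ succeeds with probability $p_{ij}$ whether or not an offer is made. Therefore, in each step, \emph{the type, the sequence of visited items and the hit item are jointly independent of the past}. Given type $j$, item $i$ is visited with probability $y_{ij}$. Item $i$ is hit with probability $g_{it}$, and at most one item is hit. After line~\ref{line:extra}, each item has received a mark in step $t$ with probability exactly $\lambda_t$. Thus $\Pr[i\notin D_t]=\rho_t$.

Item $i$ is sold in a first pass exactly when it is hit while unmarked and unsold. So the expected revenue of step $t$ is
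\begin{equation}\label{eq:step}
\sum_ic_{it}(\rho_t-\eta_{it})+V_t+\sum_i\pi_{it}f_{it}.
\end{equation}
Every item sold in a first pass is marked in the same step, so
\begin{equation}\label{eq:eta}
\eta_{i1}=0,\qquad\eta_{i,t+1}\le(1-\lambda_t)\eta_{it}+f_{it}.
\end{equation}

\subsection{The Value of the Second Pass}

If the last item visited in the first pass is marked, then the customer has not bought. The next lemma bounds the number of further offers that can be made on this event. It uses the function
\[
\psi(a)=\sup_{\ell\ge1}\ \frac1\ell\,\E\big[(\Bin(2\ell-1,a)-\ell)^+\big],\qquad a\in[0,1].
\]

\begin{lemma}[Spare Patience]\label{lem:spare}
Let $t\ge2$. Let $Q$ and $S$ be disjoint sets of at most $\ell$ items each, and let $d\in Q$. Then
\[
\E\Big[\I(d\in D_t)\min\big\{\ell-|Q\setminus D_t|,\ |S\setminus D_t|\big\}\Big]\ge|S|\,(1-\rho_t)\big(\rho_t-\psi(\rho_{t-1})\big).
\]
\end{lemma}

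\begin{proof}
Let $U=(Q\setminus\{d\})\cup S$ and $Y=|U\setminus D_t|$. When $d\in D_t$, the minimum equals $|S\setminus D_t|-(Y-\ell)^+$. We bound these two terms separately.

Let $i\in S$. Since $1-g_{is}-g_{ds}\le(1-g_{is})(1-g_{ds})$, the probability that neither $i$ nor $d$ receives a mark in step $s$ is at most $(1-\lambda_s)^2$. Hence $\Pr[i,d\notin D_t]\le\rho_t^2$, and
\begin{equation}\label{eq:first}
\E\big[\I(d\in D_t)\,|S\setminus D_t|\big]\ge|S|(1-\rho_t)\rho_t .
\end{equation}

For the second term, condition on $d$ being first marked in step $u<t$. The marks of different steps remain independent. In a step $s\ne u$, at most one item of $U$ is hit, and item $i\in U$ is hit with probability at least $g_{is}$. (This probability is $g_{is}/(1-g_{ds})$ for $s<u$ and $g_{is}$ for $s>u$.) The coins of line~\ref{line:extra} for the items of $U$ are unaffected.

Let $\Phi$ be convex and nondecreasing on the nonnegative integers. Fix $W\subseteq U$, and let $Z$ be the number of items of $W$ that receive no mark in a step $s\ne u$. We claim that
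\begin{equation}\label{eq:convex}
\E[\Phi(Z)]\le\E[\Phi(\Bin(|W|,1-\lambda_s))].
\end{equation}
To see this, fix the coins of line~\ref{line:extra}, and let $W'$ be the set of items of $W$ that they leave unmarked. The number of hits in $W'$ is $0$ or $1$. Among integer-valued variables with a given mean in $[0,1]$, a $\{0,1\}$-valued one minimizes the expectation of any convex function; this is Jensen's inequality for the linear interpolation. So $\E[\Phi(Z)]$ does not decrease if we replace the hits by independent events with the same probabilities. After this replacement, the items avoid a mark independently, each with probability at most $1-\lambda_s$. This proves \eqref{eq:convex}.

For any $a$, the function $k\mapsto\E[\Phi(\Bin(k,a))]$ is again convex and nondecreasing. Indeed, its increments $a\,\E[\Phi(\Bin(k,a)+1)-\Phi(\Bin(k,a))]$ are nonnegative and nondecreasing in $k$. We may therefore apply \eqref{eq:convex} to the steps $s\ne u$ in reverse order. Step $u$ can only reduce the number of unmarked items, and
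\[
\prod_{s<t,\ s\ne u}(1-\lambda_s)=\frac{\rho_t}{1-\lambda_u}\le\rho_{t-1}.
\]
Take $\Phi(k)=(k-\ell)^+$ and note that $|U|\le\ell-1+|S|$. We obtain
\[
\E\big[(Y-\ell)^+\mid d\in D_t\big]\le\E\big[(\Bin(\ell-1+|S|,\rho_{t-1})-\ell)^+\big].
\]
The right side is convex in $|S|$, vanishes at $|S|=0$, and is at most $\ell\psi(\rho_{t-1})$ at $|S|=\ell$. So it is at most $|S|\psi(\rho_{t-1})$. Multiplying by $\Pr[d\in D_t]=1-\rho_t$ and subtracting from \eqref{eq:first} completes the proof.
\end{proof}

\begin{definition}
A sequence $0=R_1\le R_2\le\dots\le R_T$ is \emph{admissible} if
\[
R_t\le(1-\rho_t)\big(\rho_t-\psi(\rho_{t-1})\big)\qquad\text{whenever }R_t>0 .
\]
\end{definition}

\begin{lemma}[Second Pass]\label{lem:second}
If $(R_t)$ is admissible, then $V_t\ge\sum_i\gamma_{it}(R_t-\eta_{it})$ for every $t$.
\end{lemma}

\begin{proof}
The empty list is always allowed, so the second pass has nonnegative expected adjusted revenue in every state. This settles the case $R_t=0$. Suppose that $R_t>0$.

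Condition on the type $j$ and on the sequence of items visited in the first pass, and let $Q$ be the set of these items. For the analysis, draw an independent list $\sigma'\sim\mathcal D_j$ and condition on it too. None of this changes the law of $(D_t,B_t)$. Put
\[
a_i=\kappa_i\,(r_{ij}-\pi_{it})^+\,p_{ij}\,y^{\sigma'}_i\,\I(i\notin Q),\qquad S_z=\{i:a_i>z\}\quad(z\ge0).
\]
Each $S_z$ is disjoint from $Q$ and has at most $\ell_j$ items. Deleting items from a list only makes the others more likely to be reached. So, for any $C\subseteq S_0$, offering $C$ in the order of $\sigma'$ has expected adjusted revenue at least $\sum_{i\in C}a_i$.

Suppose that $Q\neq\emptyset$, and let $d$ be the last item visited. If $d\in D_t$, then the customer has not bought, and she will consider at least $K=\ell_j-|Q\setminus D_t|$ more offers. Choose the $K$ items of $S_0\setminus D_t$ with the largest $a_i$, or all of them if there are fewer, and then delete those in $B_t$. What remains is a feasible second pass. Hence, given $(D_t,B_t)$, the expected adjusted revenue of the best second pass is at least
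\[
\I(d\in D_t)\int_0^\infty\min\{K,|S_z\setminus D_t|\}\,dz-\sum_ia_i\,\I(i\in B_t).
\]
This bound also holds when $d\notin D_t$, since it is then nonpositive. By Lemma~\ref{lem:spare} and the identity $\int_0^\infty|S_z|\,dz=\sum_ia_i$, its expectation is at least $\sum_ia_i(R_t-\eta_{it})$.

If $Q=\emptyset$, then all of $S_0\setminus(D_t\cup B_t)$ can be offered. This gives at least $\sum_ia_i(\rho_t-\eta_{it})$, and $\rho_t\ge R_t$, so the same bound holds.

It remains to average. Given $j$, the list $\sigma'$ is independent of $Q$, and $\Pr[i\notin Q]=1-y_{ij}$. Therefore
\[
q_j\,\E[a_i\mid j]=q_j\kappa_i(r_{ij}-\pi_{it})^+p_{ij}y_{ij}(1-y_{ij})=hx_{ij}(1-\theta_{ij})(r_{ij}-\pi_{it})^+ .
\]
The sum of the right side over $j$ is $\gamma_{it}$.
\end{proof}

\subsection{Combining the Customers}

We do not know the probabilities $\eta_{it}$, which depend on the choices made in the second passes. The next theorem replaces them by a sequence that depends only on $T$ and $(R_t)$.

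\begin{theorem}[Two-Pass Framework]\label{thm:frame}
Let $(R_t)$ be admissible. Define $\bar\eta_1=0$ and $\bar\eta_{t+1}=(1-\lambda_t)\bar\eta_t+h\nu(R_t-\bar\eta_t)$, and put
\[
\Gamma_1=h\sum_{t=1}^T(\rho_t-\bar\eta_t),\qquad
\Gamma_2=h\sum_{t=1}^T\big[\beta_t(\rho_t-\bar\eta_t)+R_t-\bar\eta_t\big].
\]
Then $0\le\bar\eta_t\le R_t$ for all $t\le T$, and Algorithm~\ref{alg} satisfies $\E[\ALG]\ge\min\{\Gamma_1,\Gamma_2\}\cdot\LP$.
\end{theorem}

\begin{proof}
We have $\lambda_t+h\nu\le h(1+\nu)\le1$. So $\bar\eta_{t+1}$ is a combination of $\bar\eta_t$ and $R_t$ whose coefficients are nonnegative and sum to at most one. The first claim follows by induction, because $R_t$ is nondecreasing.

Let $z_1,\dots,z_{T+1}$ be any sequence with $z_1=0$. Recursion \eqref{eq:price} and $\pi_{iT}=0$ give
\begin{equation}\label{eq:parts}
\sum_{t=1}^T(c_{it}+\gamma_{it})z_t=\sum_{t=1}^T\pi_{it}\big(z_{t+1}-(1-\lambda_t)z_t\big).
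\end{equation}
Take $z_t=\eta_{it}$. By \eqref{eq:eta}, we get $\sum_t(c_{it}+\gamma_{it})\eta_{it}\le\sum_t\pi_{it}f_{it}$. Together with \eqref{eq:step} and Lemma~\ref{lem:second}, this yields
\[
\E[\ALG]\ge\sum_{i,t}\big[c_{it}(\rho_t-\eta_{it})+\gamma_{it}(R_t-\eta_{it})+\pi_{it}f_{it}\big]\ge\sum_{i,t}\big[c_{it}\rho_t+\gamma_{it}R_t\big].
\]
Now use \eqref{eq:parts} with $z_t=\bar\eta_t$. It shows that the last sum equals
\[
\sum_{i,t}\big[c_{it}(\rho_t-\bar\eta_t)+(\gamma_{it}+h\nu\pi_{it})(R_t-\bar\eta_t)\big].
\]
By \eqref{eq:split} and \eqref{eq:price}, $\gamma_{it}+h\nu\pi_{it}\ge h\sum_jr_{ij}x_{ij}(1-\theta_{ij})$. Since $R_t\ge\bar\eta_t$, we may substitute this bound. Using the definition of $c_{it}$, we conclude that
\[
\E[\ALG]\ge\sum_{i,j}r_{ij}x_{ij}\big[\theta_{ij}\Gamma_1+(1-\theta_{ij})\Gamma_2\big]\ge\min\{\Gamma_1,\Gamma_2\}\cdot\LP.\qedhere
\]
\end{proof}

The remaining work does not involve the instance. It is contained in two lemmas, which are proved in Appendix~\ref{apx}. The first is used in the proof of the second.

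\begin{lemma}\label{lem:binomial}
We have $\psi(a)\le0.6a^3$ for $a\in[0,\frac12]$, $\psi(a)\le1.25a-0.55$ for $a\in[\frac12,\frac35]$, and $\psi(a)\le2a-1$ for $a\in[\frac35,1]$.
\end{lemma}

\begin{lemma}\label{lem:numbers}
For every $T\ge11$ there is an admissible sequence $(R_t)$ such that
\[
h\sum_{t=1}^T\rho_t\ge0.65975,\qquad h\sum_{t=1}^TR_t\ge0.0998-0.46h,\qquad h\sum_{t=1}^T\bar\eta_t\le0.0097 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T\le10$, then $\beta_t=1$ for all $t$. Taking $R_t=0$ in Theorem~\ref{thm:frame} gives
\[
\Gamma_1=\Gamma_2=1-(1-1/T)^T\ge1-0.9^{10}>0.65 .
\]
If $T\ge11$, take the sequence of Lemma~\ref{lem:numbers}. Then $\Gamma_1\ge0.65975-0.0097>0.65$. By \eqref{eq:budget} and $\bar\eta_t\ge0$,
\[
\Gamma_2-\Gamma_1\ge-\Delta+h\sum_t(R_t-\bar\eta_t)\ge-(0.09-0.46h)+(0.0998-0.46h)-0.0097>0 .
\]
Thus $\E[\ALG]\ge0.65\cdot\LP$ in both cases. Lemma~\ref{lem:ub} gives the comparison with $\OPT$, and Section~\ref{sec:solve} gives the running time.
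\end{proof}

\subsection{Limits on the Approximation Ratio}

Theorem~\ref{thm:main} is consistent with the tightness result of \citet{fata}, which concerns the ratio to the standard LP. That LP can exceed $\OPT$ by a constant factor.

The constraints \eqref{lp:item} cannot be replaced by the usual inventory constraint. Take one item and one type, with $q_1=r_{11}=1$ and $p_{11}=1/T$. The configuration LP has value $1$, while no policy earns more than $1-(1-1/T)^T$, which tends to $1-1/e$.

We do not claim that $0.65$ is optimal. When all $p_{ij}\in\{0,1\}$, the benchmark $\OPT$ is the expected weight of a maximum-weight matching. \citet{hsy} show that in this case no online algorithm has a ratio above $0.703$. The best ratio for our problem therefore lies between $0.65$ and $0.703$.

\section{Solving the LP}\label{sec:solve}

We first optimize a linear function $\sum_iw_iy^\sigma_i$ over the lists for type $j$, using the dynamic program of \citet{purohit}. Items with $w_i\le0$ can be dropped. Exchanging adjacent items shows that some best list is sorted by nonincreasing $w_i/p_{ij}$, where the ratio is $+\infty$ if $p_{ij}=0$. Number the items in this order, and let $H(i,k)$ be the best value of a list of at most $k$ items from $i,i+1,\dots$. Then
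\[
H(i,k)=\max\{H(i+1,k),\ w_i+(1-p_{ij})H(i+1,k-1)\},
\]
with $H=0$ when no items or no offers remain. The same recursion computes the second pass of Algorithm~\ref{alg}.

Next we separate \eqref{lp:item} for a fixed item $i$. Its right side is a concave function of $\sum_{j\in J}q_jp_{ij}$. Suppose that $J^*$ violates the constraint, and replace this function by its tangent at the point given by $J^*$, say of slope $\alpha$. The linearized constraint is violated by $J^*$, and it is most violated by $J=\{j:Ty_{ij}>\alpha\}$. The tangent lies above the function, so $J$ also violates the original constraint. It is thus enough to check the $m$ prefixes of the types sorted by nonincreasing $y_{ij}$.

We now use two results of \citet[Chapter~6]{gls} on rational polytopes whose vertices or facets have polynomial encoding length. Linear optimization and separation are polynomial-time equivalent. Given an oracle for either, any rational point of the polytope can be written in polynomial time as a convex combination of vertices. The first result gives a separation oracle for each $\cP_j$, and hence an optimal solution of \eqref{lp}. The second gives the distributions $\mathcal D_j$. A list is recovered from a vertex $y^\sigma$ by sorting its support by decreasing $y_i^\sigma$, with items having $p_{ij}=0$ placed first among ties. All other quantities in the algorithm come from recursions of length $T$.

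\section{Conclusions}

We showed that $1-1/e$ is not the best ratio for online stochastic matching with timeouts, and gave an efficient algorithm that earns $0.65$ of the offline optimum on every instance. Our analysis credits the second pass with only one extra sample from the LP solution, although the algorithm chooses the best list available. Using more samples may give a larger constant. We leave open whether $1-1/e$ can also be exceeded when each stage shows an assortment of several items.

\begin{thebibliography}{99}\small
\bibitem[Alaei et al.(2012)]{alaei} Alaei S, Hajiaghayi M, Liaghat V (2012) Online prophet-inequality matching with applications to ad allocation. \emph{EC}.
\bibitem[Bansal et al.(2012)]{bansal} Bansal N, Gupta A, Li J, Mestre J, Nagarajan V, Rudra A (2012) When LP is the cure for your matching woes: Improved bounds for stochastic matchings. \emph{Algorithmica} 63.
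\bibitem[Borodin et al.(2021)]{borodin} Borodin A, MacRury C, Rakheja A (2021) Prophet matching meets probing with commitment. arXiv:2102.04325.
\bibitem[Brubach et al.(2016)]{bssx} Brubach B, Sankararaman KA, Srinivasan A, Xu P (2016) Online stochastic matching: New algorithms and bounds. arXiv:1606.06395.
\bibitem[Brubach et al.(2017)]{attenuate} Brubach B, Sankararaman KA, Srinivasan A, Xu P (2017) Attenuate locally, win globally: An attenuation-based framework for online stochastic matching with timeouts. \emph{AAMAS}.
\bibitem[Brubach et al.(2025)]{bgms} Brubach B, Grammel N, Ma W, Srinivasan A (2025) Online matching frameworks under stochastic rewards, product ranking, and unknown patience. \emph{Operations Research}. arXiv:1907.03963.
\bibitem[Chen et al.(2009)]{chen} Chen N, Immorlica N, Karlin AR, Mahdian M, Rudra A (2009) Approximating matches made in heaven. \emph{ICALP}.
\bibitem[Derakhshan et al.(2026)]{dgm} Derakhshan M, Ghasemi A, MacRury C (2026) Approximation algorithms for action-reward query-commit matching. arXiv:2603.13487.
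\bibitem[Fata et al.(2019)]{fata} Fata E, Ma W, Simchi-Levi D (2019) Multi-stage and multi-customer assortment optimization with inventory constraints. arXiv:1908.09808.
\bibitem[Feng et al.(2023)]{feng} Feng Y, Qiu G, Wu X, Zhou S (2023) Improved competitive ratio for edge-weighted online stochastic matching. arXiv:2302.05633.
\bibitem[Gr\"otschel et al.(1988)]{gls} Gr\"otschel M, Lov\'asz L, Schrijver A (1988) \emph{Geometric Algorithms and Combinatorial Optimization}. Springer.
\bibitem[Huang and Shu(2021)]{hs} Huang Z, Shu X (2021) Online stochastic matching, Poisson arrivals, and the natural linear program. \emph{STOC}. arXiv:2103.13024.
\bibitem[Huang et al.(2022)]{hsy} Huang Z, Shu X, Yan S (2022) The power of multiple choices in online stochastic matching. \emph{STOC}. arXiv:2203.02883.
\bibitem[Jaillet and Lu(2014)]{jl} Jaillet P, Lu X (2014) Online stochastic matching: New algorithms with better bounds. \emph{Mathematics of Operations Research} 39.
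\bibitem[Niazadeh and Udwani(2026)]{nu} Niazadeh R, Udwani R (2026) Modern primal-dual frameworks for prior-free online resource allocation. arXiv:2606.15501.
\bibitem[Purohit et al.(2019)]{purohit} Purohit M, Gollapudi S, Raghavan M (2019) Hiring under uncertainty. \emph{ICML}.
\bibitem[Torrico et al.(2018)]{torrico} Torrico A, Ahmed S, Toriello A (2018) A polyhedral approach to online bipartite matching. \emph{Mathematical Programming} 172.
\bibitem[Yan(2024)]{yan24} Yan S (2024) Edge-weighted online stochastic matching: Beating $1-\frac1e$. \emph{SODA}. arXiv:2210.12543.
\bibitem[Yan(2026)]{yan26} Yan S (2026) Edge-weighted online stochastic matching under Jaillet-Lu LP. \emph{ICALP}. arXiv:2504.17392.
\end{thebibliography}

\appendix
\section{Deferred Proofs from Section~\ref{sec:main}}\label{apx}

\begin{proof}[Proof of Lemma~\ref{lem:ub}]
Draw in advance, for every customer and item, whether she would accept that item. Fix an offline policy and a customer $t$. Condition on all the types, on the policy's random choices, and on the answers of all other customers. Let $j$ be the type of customer $t$, and let $\sigma$ be the list that she is offered if she rejects everything. The actual run agrees with that run until her first acceptance, after which she receives no offers. So she is offered item $i$ with conditional probability $y_i^\sigma$, and she buys it with conditional probability $p_{ij}y_i^\sigma$.

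Let $\hat y_{ij}$ be the probability that customer $t$ is offered $i$ given that her type is $j$, averaged over $t$. (Put $\hat y_{ij}=0$ if $q_j=0$.) By convexity, $\hat y$ satisfies \eqref{lp:list}. Moreover, $Tq_jp_{ij}\hat y_{ij}$ is the probability that $i$ is sold to a customer of type $j$. The objective value of $\hat y$ is therefore the policy's expected revenue. Finally, item $i$ can be sold to a type in $J$ only if some customer with a type in $J$ would accept it. The probability of this event is the right side of \eqref{lp:item}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
The first bound is \eqref{lp:item} with $J=[m]$. For the second, sort the types by nonincreasing $y_{ij}$, and assign them consecutive intervals of lengths $q_jp_{ij}$ starting at $0$. Let $\chi:[0,1]\to[0,1]$ equal $y_{ij}$ on the interval of type $j$, and $0$ elsewhere. For $z\ge0$, the set $\{\chi>z\}$ is an initial interval of $[0,1]$. Constraint \eqref{lp:item} for $J=\{j:y_{ij}>z\}$, divided by $T$, says that
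\[
\int_{\{\chi>z\}}\chi(v)\,dv\le\int_{\{\chi>z\}}(1-v)^{T-1}\,dv .
\]
Integrating over $z$ and applying the Cauchy--Schwarz inequality gives
\[
\int_0^1\chi^2\le\int_0^1\chi(v)(1-v)^{T-1}\,dv\le\Big(\frac1{2T-1}\int_0^1\chi^2\Big)^{1/2}.
\]
Hence $\sum_jx_{ij}y_{ij}=T\int_0^1\chi^2\le T/(2T-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
Fix $\ell$. Let $N=2\ell-1$, $Y\sim\Bin(N,a)$, and $\psi_\ell(a)=\E[(Y-\ell)^+]/\ell$. The function $\psi_\ell$ is convex in $a$, because $(k-\ell)^+$ is convex in $k$. Also $\psi_\ell(1)\le1$. The two linear bounds will therefore follow from $\psi_\ell(3/5)\le1/5$ and $\psi_\ell(1/2)\le0.075$.

\emph{The point $a=3/5$.} The variable $Y-\ell$ has mean $0.2\ell-0.6$ and variance $0.48\ell-0.24$. For $c>0$ we have $w^+\le(w+c)^2/(4c)$. Taking $c=0.2\ell+0.6$ gives
\[
\E[(Y-\ell)^+]\le\frac{0.48\ell-0.24+0.16\ell^2}{0.8\ell+2.4}\le\frac\ell5 .
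\]

\emph{The point $a=1/2$.} Let $C_\ell=\binom{2\ell}{\ell}4^{-\ell}$. Summing the identity
\[
\Big(k-\frac N2\Big)\binom Nk=\frac N2\bigg[\binom{N-1}{k-1}-\binom{N-1}k\bigg]
\]
over $k\ge\ell$ gives $\E[(Y-N/2)\I(Y\ge\ell)]=\ell C_\ell/2$. Since $\Pr[Y\ge\ell]=1/2$, it follows that
\[
\psi_\ell(\tfrac12)=\frac{C_\ell}2-\frac1{4\ell},\qquad
\psi_{\ell+1}(\tfrac12)-\psi_\ell(\tfrac12)=\frac{1-\ell C_\ell}{4\ell(\ell+1)} .
\]
The sequence $\ell C_\ell$ is increasing, with $3C_3=15/16$ and $4C_4=35/32$. So the largest value is $\psi_4(1/2)=19/256<0.075$.

\emph{The range $a\le1/2$.} We may assume $\ell\ge2$, since $\psi_1=0$. Differentiating,
\[
\ell a\,\psi_\ell'(a)=Na\Pr[\Bin(N-1,a)\ge\ell]=\E[Y\I(Y>\ell)]=\ell\psi_\ell(a)+\ell\Pr[Y>\ell].
\]
The probabilities $\Pr[Y=\ell+k]$ are nonincreasing in $k=1,\dots,\ell-1$. Thus $\E[Y-\ell\mid Y>\ell]\le\ell/2$, which means that $\Pr[Y>\ell]\ge2\psi_\ell(a)$. Hence $a\psi_\ell'\ge3\psi_\ell$, and $\psi_\ell(a)/a^3$ is nondecreasing on $(0,1/2]$. It is therefore at most $8\cdot0.075=0.6$.
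\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:numbers}]
Here $h\le1/11$. Consequently $\mu\le11/21$ and $\nu=\frac12-\frac h{4-2h}\ge\frac12-0.262h$.

\medskip\noindent\textbf{The length of the initial phase.}
Let $\tau=h\sum_t(1-\beta_t)$ and $\Delta_t=h(1-\beta_t)\rho_t$. If $\Delta_t>0$, then $\beta_s=0$ for all $s<t$, and so $\rho_t=1-\mu\sum_{s<t}\Delta_s$. By \eqref{eq:budget} and $\mu\Delta\le0.0472$,
\[
\tau=\sum_t\frac{\Delta_t}{\rho_t}\le\int_0^\Delta\frac{dz}{1-\mu z}\le\Delta\Big(1+\frac{\mu\Delta}{2(1-\mu\Delta)}\Big)\le1.025\Delta .
\]
Hence $\tau\le0.093$ and $\nu\tau\le0.046125-0.235h$. Since $\sum_{s\le t}\lambda_s\ge th-\nu\tau$, we have
\begin{equation}\label{eq:rho}
\rho_{t+1}\le\exp(0.046125-th).
\end{equation}

\noindent\textbf{The first bound.}
We have $\sum_t\lambda_t=1-\nu\tau\ge0.95$, and so $\sum_t\lambda_t^2\ge0.9h$ by the Cauchy--Schwarz inequality. From $1-\lambda\le e^{-\lambda-\lambda^2/2}$ we get
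\[
\rho_{T+1}\le e^{-0.953875}\,e^{-0.685h}\le0.38525\,(1-0.66h)\le0.38525-0.254h .
\]
Also $\nu\Delta\ge0.045-0.254h$. Summing the identity $\rho_t-\rho_{t+1}=h\rho_t-\nu\Delta_t$ gives
\[
h\sum_t\rho_t=1-\rho_{T+1}+\nu\Delta\ge0.65975 .
\]

\noindent\textbf{The sequence $R_t$.}
Define the nondecreasing function
\[
F(z)=\begin{cases}0,&z<0.47,\\0.2125-0.35\,(0.74-z)^+,&z\ge0.47.\end{cases}
\]
Let $z_t=(t-2)h$, and call step $t$ \emph{late} if $z_t\ge0.47$. Put $R_t=F(z_t)-0.061h$ for late steps, and $R_t=0$ otherwise. This sequence is nonnegative and nondecreasing.

To check admissibility, fix a late step $t$ and write $a=\rho_{t-1}$. Since $t-1\ge0.47T+1\ge\tau T+2$, we have $\lambda_s=h$ for all $s\ge t-1$. In particular, $\rho_t=(1-h)a$. We must show that
\[
G:=\big(1-(1-h)a\big)\big((1-h)a-\psi(a)\big)\ge F(z_t)-0.061h .
\]

\emph{Case 1: $a\le1/2$.} By Lemma~\ref{lem:binomial},
\[
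G\ge\big(1-(1-h)a\big)\cdot a\cdot(1-h-0.6a^2).
\]
Since $\rho_t\ge1/e$, the number $a$ lies in $[1/(e(1-h)),\,1/2]$. On this interval the right side is a product of positive concave functions, so its minimum is at an endpoint. At $a=1/2$ it equals $0.2125-0.0375h-0.25h^2$. At the other endpoint, the inequality $(1-h)^{-3}\le1+3.641h$ shows that it is
\[
(1-e^{-1})\big(e^{-1}-0.6e^{-3}(1-h)^{-3}\big)\ge0.2136-0.069h .
\]
Both values are at least $0.2125-0.061h$, and $F\le0.2125$.

\emph{Case 2: $a>1/2$.} By \eqref{eq:rho}, $a\le\exp(0.046125-z_t)$. This implies $a\le0.655$ and $\ln(2a)\le0.74-z_t$. Therefore
\[
F(z_t)\le0.2125-0.35\ln(2a).
\]
Let $\phi(a)=\min\{1-a,\ 0.55-0.25a\}$. Lemma~\ref{lem:binomial} gives $a-\psi(a)\ge\phi(a)$, and so
\[
G\ge(1-a+ha)(\phi(a)-ha)=(1-a)\phi(a)-h\cdot a\big(1-a-\phi(a)+ha\big).
\]
On $[0.5,0.6]$, the factor multiplying $h$ is $0.45a-0.75a^2+ha^2$. This is decreasing in $a$, so it is at most $0.0375+0.25h\le0.061$. On $[0.6,0.655]$, the factor is $ha^2\le0.061$. It remains to show that
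\[
(1-a)\phi(a)+0.35\ln(2a)\ge0.2125\qquad\text{for }a\in[0.5,0.655].
\]
On $[0.5,0.6]$, the left side has second derivative $0.5-0.35/a^2<0$. It equals $0.2125$ at $a=0.5$ and exceeds $0.22$ at $a=0.6$. On $[0.6,0.655]$, its derivative $0.35/a-2(1-a)$ is negative, and its value at $a=0.655$ exceeds $0.2135$. Thus $(R_t)$ is admissible.

\medskip\noindent\textbf{The second bound.}
We have $\int_0^1F=0.2125\cdot0.53-0.175\cdot0.27^2=0.0998675$. There are at most $0.53T$ late steps, and $F$ is nondecreasing. So
\[
h\sum_tR_t\ge\int_0^{1-2h}F-0.53\cdot0.061h\ge0.0998675-0.425h-0.033h\ge0.0998-0.46h .
\]

\noindent\textbf{The third bound.}
The sequence $\bar\eta_t$ is zero up to and including the first late step. From then on, $\bar\eta_{t+1}=(1-h(1+\nu))\bar\eta_t+h\nu R_t$. Summing geometric series and using $\nu\le1/2$,
\[
h\sum_{t=1}^T\bar\eta_t=h\sum_{s=1}^TR_s\,\frac\nu{1+\nu}\Big(1-\big(1-h(1+\nu)\big)^{T-s}\Big)\le\frac h3\sum_{s=1}^TR_s\Big(1-(1-1.5h)^{T-s}\Big).
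\]
Let $w=1.5h\le1/4$. Then $-\ln(1-w)\le w+\frac{w^2}{2(1-w)}$ and $\frac{Tw^2}{2(1-w)}\le w$. It follows that $(1-w)^{T-s}\ge e^{-w(T-s+1)}$. For a late step $s$ and $z\in[z_s,z_s+h]$, we have $R_s\le F(z)$ and $(T-s+1)h\le1-z$. These intervals lie in $[0,1]$ and have disjoint interiors. Hence
\[
h\sum_t\bar\eta_t\le\frac13\int_0^1F(z)\big(1-e^{-1.5(1-z)}\big)\,dz .
\]
Direct integration gives
\[
\int_0^1F(z)e^{-1.5(1-z)}\,dz=\frac{0.2125}{1.5}\big(1-e^{-0.795}\big)-\frac{0.35}{2.25}\big(e^{-0.39}-1.405\,e^{-0.795}\big)>0.0710 .
\]
Therefore $h\sum_t\bar\eta_t\le(0.0998675-0.0710)/3<0.0097$.
\end{proof}

\end{document}
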